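# Near-optimal deterministic generation of optical Gottesman-Kitaev-Preskill states with cavity QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom in a cavity can turn squeezed light into Gottesman-Kitaev-Preskill (GKP) states. Reaching 10 dB of effective squeezing in this way has been estimated to require an internal cooperativity $C_0\approx1300$, with postselection. Here we give a deterministic protocol based on one reflection and a small memory attached to the atom. Its effective squeezing is found in closed form and approaches $\Delta^2=\sqrt{2/C_0}$. It reaches 10 dB at $C_0=452$ with 15 dB input squeezing and four memory qubits, and at any $C_0>200$ with larger resources. We also prove that no deterministic protocol with a fixed Gaussian circuit reaches 10 dB below $C_0=180$, whatever the control of the atom. Without any memory, a heralded variant reaches 10 dB at $C_0=425$.

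## Introduction

The GKP code [1] allows small shifts of an optical field to be corrected with Gaussian operations. Fault-tolerant architectures call for code states with an effective squeezing of about 10 dB [2]. Optical states with the beginnings of a grid structure have been heralded by photon counting [3,4], but they remain well short of this level.

Hastrup and Andersen [5] proposed to supply the non-Gaussianity with an atom in a cavity. The device is characterized by its internal cooperativity $C_0$, for which they quote experimental values up to 200. At that value they obtain 4.4 dB directly, and 5.5 dB by breeding cavity-generated cat states [6]. For 10 dB, their direct protocol needs $C_0\approx4\times10^4$. Breeding eight cats lowers this to $C_0\approx1300$. The breeding figures are conditioned on every homodyne outcome being zero. Breeding can be run with feed-forward instead [7], although a later numerical study found that loss sharply reduces its yield of good states [8].

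Subsequent work has adapted cavity-based breeding to quantum dots [9] and has simulated the direct protocol more efficiently [10]. Kikura et al. proposed a single-reflection conditional displacement for an atomic qubit and derived its error model [11]. Cavity interfaces between memory registers and GKP qudits have also been studied [12]. To our knowledge, no requirement below $C_0\approx1300$ has been established for 10 dB, and the best performance allowed at a given $C_0$ has been unknown.

In this work we determine that performance for deterministic protocols with fixed Gaussian optics. We give a protocol and a bound that differ by 0.22 dB at $C_0=200$ and meet as $C_0\to\infty$.

The protocol combines several known ideas. Displacing squeezed light conditionally on a large spin was proposed by Motes et al. [13], and is a form of phase estimation [14]. A bright carrier turns a weak conditional rotation into a conditional displacement [15]. We prepare the memory in the optimal state for phase estimation [16]. We also use an entangled probe and homodyne feed-forward, as has been done for transducers [17,18]. Our contributions are an arrangement in which only two cavity noise terms survive, its exact analysis, and the proof that it is nearly optimal.

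## Preliminaries

### GKP states

We use $\hat a=(\hat x+i\hat p)/\sqrt2$, so the vacuum variance is $1/2$. The square code has stabilizers $\hat S_x=e^{i2\sqrt\pi\hat x}$ and $\hat S_p=e^{-i2\sqrt\pi\hat p}$. As in Ref. [5], our figure of merit is the effective squeezing [19], defined by

$$|\langle\hat S_x\rangle|=e^{-\pi\Delta_x^2},\qquad|\langle\hat S_p\rangle|=e^{-\pi\Delta_p^2}.\tag{1}$$

We quote $-10\log_{10}\Delta^2$ for the worse quadrature, so 10 dB means $\Delta_x^2,\Delta_p^2\le0.1$. For deterministic protocols, Eq. (1) is evaluated after feed-forward, on the state averaged over all outcomes.

### Cavity QED system

The atom has a transition $|1\rangle\leftrightarrow|e\rangle$, coupled to the cavity with strength $g$, and an uncoupled level $|0\rangle$. The cavity field decays at rate $\kappa_c$ through the coupling mirror and at rate $\kappa_l$ through internal loss. The atomic dipole decays at rate $\gamma$. With $\kappa=\kappa_c+\kappa_l$, we write

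$$C_0=\frac{g^2}{2\kappa_l\gamma},\qquad y=\frac{\kappa_l}{\kappa_c},\qquad\eta=\frac{1}{1+y},\qquad L=\frac{4y}{(1+y)^2}.\tag{2}$$

Here $\eta$ is the escape efficiency and $L$ is the reflection loss of the empty cavity. The device fixes $C_0$, while $y$ is a design choice. We keep the idealizations of Ref. [5]: pulses are long, the atom is weakly excited, and Gaussian optics, matter control and readout are perfect.

We add a *pointer* with $Q$ levels, $m=0,\dots,Q-1$. It could be a nuclear spin or $\log_2Q$ memory qubits. The pointer sets the detuning $\delta_m$ of the optical transition and is left unchanged by optical decay. It does not couple to light, so there is still one emitter and $C_0$ keeps its meaning. For $Q=2$, the levels $|0\rangle$ and $|1\rangle$ of the atom serve as the pointer.

With a bright carrier and large detunings, one reflection shifts $\hat x$ by $dm$, where $d$ is adjustable. Section S1 of the Supplementary Material derives this limit, keeping cavity loss and atomic scattering to all orders.

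## Results

The protocol has four steps.

1. Prepare a two-mode squeezed state with $\mathrm{Var}(\hat x_1-\hat x_2)=\mathrm{Var}(\hat p_1+\hat p_2)=s$, where $s=1$ is vacuum. Prepare the pointer in $\sum_mc_m|m\rangle$ with
$$c_m=\sqrt{\frac{2}{Q+1}}\,\sin\frac{\pi(m+1)}{Q+1}.\tag{3}$$
2. Reflect mode 1 from the cavity once, with $d=2\sqrt{2\pi}\,\eta$.
3. Mix the reflected mode with mode 2 on a balanced beamsplitter. Measure $\hat x$ at the difference port, with result $x_-$. Shift $\hat x$ at the sum port by $yx_-$.
4. Measure the phase $\theta$ of the pointer in a Fourier basis. Shift $\hat p$ at the sum port by $\theta/(2\sqrt\pi)$.

Every outcome is accepted. The sum port then holds an approximate logical 0 with $Q$ peaks. Section S2 shows that its effective squeezing is

$$\boxed{\;\Delta_x^2=2y+(1-y)^2s,\qquad\Delta_p^2=\frac{1}{C_0y}+s+\epsilon_Q,\;}\tag{4}$$

where $\epsilon_Q=-\pi^{-1}\ln\cos[\pi/(Q+1)]$. For $Q=2,8,16,32$ this equals $0.2206$, $0.0198$, $0.00547$ and $0.00144$.

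Internal loss broadens the $x$ peaks by $2y$. Atomic scattering partly reveals $m$ and broadens the $p$ peaks by $1/(C_0y)$. The anti-squeezing does not appear, so the source need not be pure. Choosing $y=1/\sqrt{2C_0}$ gives

$$\Delta_x^2,\ \Delta_p^2\ \longrightarrow\ \sqrt{2/C_0}\qquad(s\to0,\ Q\to\infty).\tag{5}$$

Table I evaluates Eq. (4) for finite resources.

| Protocol | Input squeezing | $Q$ | $C_0$ for 10 dB | Squeezing at $C_0=200$ |
|---|---|---|---|---|
| Ref. [5], direct | optimized | – | $\approx4\times10^4$ | 4.4 dB |
| Ref. [5], postselected breeding | optimized | – | $\approx1300$ | 5.5 dB |
| Eq. (4) | 15 dB | 8 | 585 ($y=0.0352$) | 8.5 dB |
| Eq. (4) | 15 dB | 16 | 452 ($y=0.0352$) | 8.8 dB |
| Eq. (4) | 20 dB | 16 | 261 ($y=0.0454$) | 9.5 dB |
| Eq. (4) | 25 dB | 32 | 217 ($y=0.0485$) | 9.8 dB |
| Eq. (5) | $\to\infty$ | $\to\infty$ | 200 | 10.0 dB |
| Bound, Eq. (7) | any | any | $\ge180$ | $\le10.22$ dB |

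TABLE I. Required internal cooperativity and attainable squeezing. In the last column, $y$ in Eq. (4) is chosen so that $\Delta_x=\Delta_p$. Squeezing of 15 dB has been observed [20].

With weaker sources a simpler circuit is useful. One reflects a single-mode squeezed vacuum with $\mathrm{Var}\,\hat x=s/2$, sets $d=2\sqrt\pi$ and omits step 3. The result is

$$\Delta_x^2=L+(1-L)s,\qquad\Delta_p^2=\frac{2}{C_0L}+y\Big(1-L+\frac Ls\Big)+\epsilon_Q.\tag{6}$$

For $s=0.05$ (13 dB), $y=0.0135$ and $Q=16$, this reaches 10 dB at $C_0=565$ with no homodyne detection. The middle term of $\Delta_p^2$ arises because the light lost inside the cavity also carries information about $m$. This term grows with the input squeezing, and the two-mode circuit cancels it exactly.

We next ask how much better any scheme could do. Consider all protocols built from:

- any Gaussian unitaries and homodyne measurements, fixed in advance, including intracavity squeezing;
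- any number of interactions with cavities of internal cooperativity at most $C_0$;
- arbitrary adaptive operations and measurements on the atoms and on a memory of any size;
- displacements that depend arbitrarily on earlier outcomes.

If every run is kept, the output obeys

$$\boxed{\;\Delta_x\Delta_p\ \ge\ \frac{2}{1+\sqrt{1+2C_0}}.\;}\tag{7}$$

The proof in Sec. S3 uses the full Jaynes-Cummings dynamics and assumes neither weak excitation nor long pulses. The class contains our protocol and deterministic breeding of cavity-generated cats. The right side of Eq. (7) coincides with the minimum failure probability of a cavity single-photon source [21]. Equation (5) exceeds it by the factor $(1+\sqrt{1+2C_0})/\sqrt{2C_0}$, which tends to one.

Finally, the improvement does not depend on a pointer-controlled detuning. Section S4 shows that the limit (5) is also reached by the three-level atom of Ref. [5], using many weak reflections and rotations of the atom controlled by the memory.

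There is also a gain with no memory at all. For $Q=2$ and $C_0=200$, Eq. (4) approaches 5.86 dB deterministically. With ideal Gaussian operations, Sec. S4 gives a heralded protocol for the bare atom. It reaches 10 dB at $C_0=575$ with probability 29%, and at $C_0=425$ with probability 7.6%.

## Conclusion

A single emitter with a memory can deterministically produce GKP states with $\Delta^2\to\sqrt{2/C_0}$. No deterministic protocol with fixed Gaussian optics improves on the exponent or the leading coefficient. Within this class, the threshold for 10 dB lies between $C_0=180$ and $200$, compared with the earlier postselected estimate of 1300.

Coming close to 200 takes more squeezing than present sources provide. As in Ref. [5], we have left out loss outside the cavity and errors in matter control. Equation (7) does not cover postselection or outcome-dependent routing of light. The gap between 180 and 200 remains open.

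## References

[1] D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A **64**, 012310 (2001).
[2] J. E. Bourassa et al., Quantum **5**, 392 (2021).
[3] S. Konno et al., Science **383**, 289 (2024).
[4] M. V. Larsen et al., Nature **642**, 587 (2025).
[5] J. Hastrup and U. L. Andersen, arXiv:2104.07981; Phys. Rev. Lett. **128**, 170503 (2022).
[6] H. M. Vasconcelos, L. Sanz, and S. Glancy, Opt. Lett. **35**, 3261 (2010).
[7] D. J. Weigand and B. M. Terhal, Phys. Rev. A **97**, 022341 (2018).
[8] O. Solodovnikova, U. L. Andersen, and J. S. Neergaard-Nielsen, arXiv:2508.06193.
[9] V. Kamath, R. Mehta, B. Chattopadhyay, and S. K. Goyal, arXiv:2608.10604.
[10] K. Tanji et al., arXiv:2609.34793.
[11] S. Kikura, H. Goto, F. Hanamura, and T. Aoki, arXiv:2510.08693.
[12] P. Dhara, L. Jiang, and S. Guha, Optica Quantum **3**, 480 (2025).
[13] K. R. Motes, B. Q. Baragiola, A. Gilchrist, and N. C. Menicucci, Phys. Rev. A **95**, 053819 (2017).
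[14] B. M. Terhal and D. Weigand, Phys. Rev. A **93**, 012315 (2016).
[15] A. Eickbusch et al., Nat. Phys. **18**, 1464 (2022).
[16] V. Bužek, R. Derka, and S. Massar, Phys. Rev. Lett. **82**, 2207 (1999).
[17] M. Zhang, C.-L. Zou, and L. Jiang, Phys. Rev. Lett. **120**, 020502 (2018).
[18] H. Shi and Q. Zhuang, arXiv:2404.09441.
[19] K. Duivenvoorden, B. M. Terhal, and D. Weigand, Phys. Rev. A **95**, 012305 (2017).
[20] H. Vahlbruch, M. Mehmet, K. Danzmann, and R. Schnabel, Phys. Rev. Lett. **117**, 110801 (2016).
[21] H. Goto, S. Mizukami, Y. Tokunaga, and T. Aoki, Phys. Rev. A **99**, 053843 (2019).
[22] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).
[23] B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. **7**, 406 (2011).
[24] R. Filip, P. Marek, and U. L. Andersen, Phys. Rev. A **71**, 042308 (2005).
[25] S. Zhou and L. Jiang, Phys. Rev. Research **2**, 013235 (2020).

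# Supplementary Material

## S1: Conditional displacement from one reflection

Let $\hat a_1$, $\hat a_l$ and $\hat a_\gamma$ be the incoming probe, loss and scattering modes, the last two in vacuum. The probe is resonant with the cavity and the atom is detuned by $\delta$. For long pulses and weak excitation, input-output theory [5,22] gives

$$0=-\kappa\hat a_c-\sqrt{2\kappa_c}\,\hat a_1-\sqrt{2\kappa_l}\,\hat a_l-ig\hat\sigma,\qquad0=-(\gamma+i\delta)\hat\sigma-ig\hat a_c-\sqrt{2\gamma}\,\hat a_\gamma.\tag{S1}$$

The outgoing modes are $\hat a_1'=\hat a_1+\sqrt{2\kappa_c}\,\hat a_c$, $\hat a_l'=\hat a_l+\sqrt{2\kappa_l}\,\hat a_c$ and $\hat a_\gamma'=\hat a_\gamma+\sqrt{2\gamma}\,\hat\sigma$. This defines a $3\times3$ unitary $U(\delta)$, rational in $1/\delta$. Its limit $U_\infty$ describes the empty cavity:

$$\hat a_1'=-\tau\hat a_1-\sqrt L\,\hat a_l,\qquad\hat a_l'=-\sqrt L\,\hat a_1+\tau\hat a_l,\qquad\hat a_\gamma'=\hat a_\gamma,\tag{S2}$$

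with $\tau=(1-y)/(1+y)$ and $\tau^2=1-L$.

Add a carrier of amplitude $iA$ to the probe. By Eq. (S1), the mean dipole is $\sigma=iAg\sqrt{2\kappa_c}/(\kappa\delta)+O(A/\delta^2)$, and it changes the mean cavity field by $-ig\sigma/\kappa$. Relative to the empty cavity, the three outputs are therefore shifted by $(\beta,\sqrt y\,\beta,i\sqrt\mu\,\beta)$, where

$$\beta=\frac{2\eta g^2A}{\kappa\delta}+O(A/\delta^2),\qquad\mu=\frac{\kappa^2\gamma}{g^2\kappa_c}=\frac{2}{C_0L}.\tag{S3}$$

We absorb the factor $i$ into the phase of the scattering mode.

Choose $\delta_m=2\sqrt2\,\eta g^2A/(\kappa dm)$, with $m=0$ uncoupled. As $A\to\infty$, we have $\beta\to dm/\sqrt2$ and $U(\delta_m)\to U_\infty$. After the reflection the carrier is displaced away. Composing the displacements produces known $m$-dependent phases, which are undone on the pointer. The joint state then converges in norm to

$$|\Psi\rangle=\sum_mc_m\,e^{-idm\hat P}|\Phi\rangle|m\rangle,\qquad\hat P=\hat p_1'+\sqrt y\,\hat p_l'+\sqrt\mu\,\hat p_\gamma,\tag{S4}$$

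where $|\Phi\rangle$ is the state produced by the empty cavity. Since $\tau+\sqrt{yL}=1$ and $\sqrt L=(1+\tau)\sqrt y=2\eta\sqrt y$, Eq. (S2) gives

$$\hat P=-\hat p_1-\sqrt y\,\hat p_l+\sqrt\mu\,\hat p_\gamma=\frac{\hat p_1'-\hat p_1}{2\eta}+\sqrt\mu\,\hat p_\gamma.\tag{S5}$$

The stabilizers are bounded, so any target met with strict inequality in this limit is met at finite $A$. The number of scattered photons tends to the finite value $\mu d^2m^2/2$, so weak excitation holds for long enough pulses.

A linear shift $\delta_m=\bar\delta-\chi m$, such as a hyperfine shift, works equally well. In that case $1/\delta_m-1/\bar\delta=\chi m/\bar\delta^2+O(\bar\delta^{-3})$. Taking $A\propto\bar\delta^2\to\infty$ gives Eq. (S4), up to a displacement independent of $m$.

## S2: Calculation of the effective squeezing

The beamsplitter produces $\hat a_\pm=(\hat a_1'\pm\hat a_2)/\sqrt2$. After step 3 the output quadratures are $\hat x_{\rm out}=\hat x_++y\hat x_-$ and $\hat p_{\rm out}=\hat p_+$.

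*Position.* In branch $m$, Eqs. (S2) and (S4) give

$$\hat x_{\rm out}=\frac{(1+y)(\hat x_1'+dm)+(1-y)\hat x_2}{\sqrt2}=2\sqrt\pi\,m+(1-y)\frac{\hat x_2-\hat x_1}{\sqrt2}-\sqrt{2y}\,\hat x_l.$$

The first term drops out of $\hat S_x$, and step 4 does not affect the averaged $x$ distribution. A centered Gaussian variable $\hat z$ satisfies $\langle e^{i2\sqrt\pi\hat z}\rangle=e^{-2\pi\mathrm{Var}\,\hat z}$. Hence $\Delta_x^2=(1-y)^2s+2y$.

*Momentum.* Measuring in a Fourier basis with a uniformly random phase offset realizes the measurement $|\theta\rangle\langle\theta|\,d\theta/2\pi$, where $|\theta\rangle=\sum_me^{im\theta}|m\rangle$. The correction in step 4 multiplies $\hat S_p$ by $e^{-i\theta}$, and

$$\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-i\theta}|\theta\rangle\langle\theta|=\sum_{m=0}^{Q-2}|m+1\rangle\langle m|.$$

Because $\hat P$ commutes with $\hat p_+$, the average over outcomes is

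$$\langle\hat S_p\rangle=\Big(\sum_mc_mc_{m+1}\Big)\,\langle\Phi|e^{i(d\hat P-2\sqrt\pi\hat p_+)}|\Phi\rangle.\tag{S6}$$

The amplitudes (3) obey $c_{m-1}+c_{m+1}=2c_m\cos[\pi/(Q+1)]$ with $c_{-1}=c_Q=0$. The sum is therefore $\cos[\pi/(Q+1)]=e^{-\pi\epsilon_Q}$.

Using Eq. (S5), $d=2\sqrt{2\pi}\,\eta$ and $2\eta^2\mu=1/(C_0y)$, we find

$$\frac{d\hat P}{2\sqrt\pi}-\hat p_+=-\frac{\hat p_1+\hat p_2}{\sqrt2}+\frac{\hat p_\gamma}{\sqrt{C_0y}}.$$

The loss mode has cancelled. Twice the variance of this operator is $s+1/(C_0y)$, which proves Eq. (4).

*Single-mode input.* Now the output is mode $1'$ and $d=2\sqrt\pi$. Then $\Delta_x^2=2\,\mathrm{Var}\,\hat x_1'=(1-L)s+L$. In Eq. (S6) the relevant operator becomes $\hat P-\hat p_1'=\sqrt y\,\hat p_l'+\sqrt\mu\,\hat p_\gamma$. Twice its variance is $y(L/s+1-L)+\mu$, which proves Eq. (6).

## S3: Bound for deterministic protocols

The scattered field contains the atomic dipole. By using it, we can eliminate the atom from the optical equations, however the atom is controlled. Giving the environment to a fictitious observer is a familiar device in noisy metrology [23].

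### Model

The protocol has finite duration and acts on an arbitrary finite number of optical modes, initially in vacuum. These include the cavity mode $\hat a_c$ and the time bins of the travelling fields. Squeezed sources and the coupling mirror count among the Gaussian unitaries.

Light and matter interact through $g(\hat a_c^\dagger\hat\sigma+\hat\sigma^\dagger\hat a_c)$. The operators $\sqrt{2\kappa_l}\,\hat a_c$ and $\sqrt{2\gamma}\,\hat\sigma$ couple to inaccessible vacuum fields $\hat l_{\rm in}(t)$ and $\hat b_{\rm in}(t)$. We treat one cavity first.

Dilate all operations on the matter to unitaries, and store their outcomes in registers. A homodyned mode is set aside. Its measured quadrature, called $\hat x_j$ after a phase rotation, is afterwards used only as a control. Discarded modes are treated as measured. All outcomes then form a commuting family $R$, each member of which is constant once recorded.

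The modes not yet measured obey the exact Langevin equations [22]

$$\begin{aligned}\dot{\hat a}_j&=\mathcal G_j+\delta_{jc}\big(-\kappa_l\hat a_c-\sqrt{2\kappa_l}\,\hat l_{\rm in}-ig\hat\sigma\big)+f_j(t,R),\\ \hat l_{\rm out}&=\hat l_{\rm in}+\sqrt{2\kappa_l}\,\hat a_c,\qquad\hat\sigma=(\hat b_{\rm out}-\hat b_{\rm in})/\sqrt{2\gamma}.\end{aligned}\tag{S7}$$

Here $\mathcal G_j$ is the linear term generated by the fixed quadratic Hamiltonians, and $f_j$ describes all displacements. We do not need the equation of motion of $\hat\sigma$.

Let $\hat\xi$ collect the quadratures of the initial modes, of $\hat l_{\rm in}(t)$ and of $\hat b_{\rm in}(t)$. Let $\hat O$ collect $\hat x_{\rm out}$, $\hat p_{\rm out}$, the measured $\hat x_j$, and both quadratures of $\hat l_{\rm out}(t)$. Solving the linear system (S7) gives

$$\hat O=M\hat\xi+M'\hat b_{\rm out}+F(R),$$

with fixed, bounded, real-linear maps $M$ and $M'$. Norms below are Euclidean on discrete components and $L^2$ on functions of time.

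### Good stabilizers require short input vectors

For any real vector $w$, define

$$\hat Z=w\cdot\big[\hat O-M'\hat b_{\rm out}-F(R)\big]=(M^Tw)\cdot\hat\xi.$$

By the second form, $\hat Z$ is a centered Gaussian variable with variance $V=\|M^Tw\|^2/2$.

In the first form, the outgoing fields and the record commute with the final output mode. Hence $\hat S_p^\dagger\hat Z\hat S_p=\hat Z+h$ with $h=2\sqrt\pi\,w_x$, where $w_x$ is the coefficient of $\hat x_{\rm out}$. For real $\lambda$, the Cauchy-Schwarz inequality gives

$$|\langle\hat S_p\rangle|=e^{-\lambda h}\,\big|\langle e^{\lambda\hat Z}\hat S_pe^{-\lambda\hat Z}\rangle\big|\le e^{-\lambda h}\sqrt{\langle e^{2\lambda\hat Z}\rangle\langle e^{-2\lambda\hat Z}\rangle}=e^{-\lambda h+2\lambda^2V}.$$

We may assume that $\Delta_x$ and $\Delta_p$ are finite. Optimizing over $\lambda$ yields $h^2\le8\pi V\Delta_p^2$, that is,

$$|w_x|\le\Delta_p\,\|M^Tw\|\qquad\text{for all }w.$$

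Thus $M^Tw\mapsto w_x$ is a well-defined linear functional of norm at most $\Delta_p$. By the Riesz theorem it is represented by a vector $u$. Repeating the argument for $\hat S_x$ gives a second vector $u'$. They satisfy

$$Mu=e_x,\quad\|u\|\le\Delta_p,\qquad Mu'=e_p,\quad\|u'\|\le\Delta_x,\tag{S8}$$

where $e_x$ and $e_p$ are the unit vectors along $x_{\rm out}$ and $p_{\rm out}$.

### The two vectors cannot both be short

By construction, $Mu$ is the output of Eq. (S7) for the classical input $u$, with $b_{\rm out}=0$ and $f_j=0$. Write $l(t)$ and $b(t)$ for the complex input fields contained in $u$. In this subsection, primes denote the solution for $u'$.

By Eq. (S8), both solutions have $l_{\rm out}=0$, and every measured $x_j$ vanishes. In particular,

$$a_c=-\frac{l}{\sqrt{2\kappa_l}},\qquad\sigma=-\frac{b}{\sqrt{2\gamma}},\qquad\dot a_c=\mathcal G_c+\kappa_la_c-ig\sigma.$$

Consider the symplectic product of the two solutions, summed over the modes not yet measured:

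$$\Omega=\sum_j(x_jp_j'-p_jx_j')=2\,\mathrm{Im}\sum_ja_j^*a_j'.$$

Gaussian unitaries conserve $\Omega$. Removing a measured mode also conserves it, because $x_j=x_j'=0$. The remaining terms give

$$\dot\Omega=2\,\mathrm{Im}\big[2\kappa_la_c^*a_c'+ig(\sigma^*a_c'-a_c^*\sigma')\big]=2\,\mathrm{Im}\left[(l^*,b^*)\,B\binom{l'}{b'}\right],$$

$$B=\begin{pmatrix}1&-i\sqrt{C_0/2}\\ i\sqrt{C_0/2}&0\end{pmatrix},\qquad\|B\|=\frac{1+\sqrt{1+2C_0}}{2}\ge1.$$

At the end only the output mode remains, and Eq. (S8) gives $\Omega=1$. We integrate in time and apply Cauchy-Schwarz, using $\|u\|^2=2\sum_j|a_j(0)|^2+2\int(|l|^2+|b|^2)\,dt$:

$$1=\Omega(0)+\int\dot\Omega\,dt\ \le\ \|B\|\,\|u\|\,\|u'\|\ \le\ \|B\|\,\Delta_p\Delta_x.$$

This is Eq. (7). With several cavities, $B$ becomes block diagonal, and its norm is set by the largest $C_0$. ∎

## S4: Protocols with the three-level atom

### An elementary gate

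Squeeze a mode $(\hat x,\hat p)$ so that $\hat x_1=-\hat x/G$ and $\hat p_1=-G\hat p$. Reflect it with step $d/G$, and then undo the squeezing. These squeezers can be built from squeezed vacuum, beamsplitters and homodyne feed-forward [24]. By Eqs. (S2) and (S5),

$$\hat x\to\tau\hat x-G\sqrt L\,\hat x_l+dm,\qquad\hat p\to\tau\hat p-\frac{\sqrt L}{G}\,\hat p_l,$$

$$\frac dG\hat P=d\hat p+\frac dG\big(\sqrt\mu\,\hat p_\gamma-\sqrt y\,\hat p_l\big).$$

Let $G\to\infty$ and $y\to0$ with $G^2L=\ell$ fixed. The gate becomes

$$e^{-i(d\hat p+\varphi)\hat m},\qquad\varphi\ \text{centered Gaussian with variance}\ \frac{d^2}{C_0\ell},\tag{S9}$$

followed by an independent Gaussian shift of $\hat x$ with variance $\ell/2$. For $\hat m=|1\rangle\langle1|$ it uses only the three-level atom. The results below are limits of protocols with finite squeezing.

### Reaching Eq. (5) with memory qubits

We use a weak encoding of the kind introduced for error-corrected metrology [25]. Let $Z=2\hat m-1$ and $X$ be Pauli operators of the atom. Up to a fixed displacement, Eq. (S9) is $e^{-i(d\hat p+\varphi)Z/2}$. Apply it $K$ times, with step $\Lambda/K$ and noise parameter $\ell/K$.

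Before each gate, prepare the atom in $|+\rangle$. If the memory is in level $n\in\{0,\dots,Q-1\}$, rotate the atom by $R_n$, where

$$R_n^\dagger ZR_n=Z\cos\vartheta_n+X\sin\vartheta_n\equiv Z_n,\qquad\sin\vartheta_n=4\sqrt\pi\,n/\Lambda.$$

After the gate, undo the rotation and reset the atom.

The random $x$ shifts commute with every step and have total variance $\ell/2$. Apart from them, one step multiplies the density-matrix element $(p,n;p',n')$ by

$$\mathbb E_\varphi\langle+|e^{i(\Lambda p'/K+\varphi)Z_{n'}/2}\,e^{-i(\Lambda p/K+\varphi)Z_n/2}|+\rangle.$$

We have $\langle Z_n\rangle=\sin\vartheta_n$, $\langle Z_{n'}Z_n\rangle=\cos(\vartheta_n-\vartheta_{n'})$ and $\mathrm{Var}\,\varphi=\Lambda^2/(KC_0\ell)$. The factor is therefore

$$1-\frac1K\left[i2\sqrt\pi\,(pn-p'n')+\frac{\Lambda^2\big[1-\cos(\vartheta_n-\vartheta_{n'})\big]}{4C_0\ell}\right]+O(K^{-2}).$$

Let $K\to\infty$ and then $\Lambda\to\infty$. The $K$th power tends to

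$$\exp\!\left[-i2\sqrt\pi\,(pn-p'n')-\frac{2\pi(n-n')^2}{C_0\ell}\right].$$

All factors have modulus at most one, so the stabilizer expectation values converge by dominated convergence.

The limit is the gate (S9) for the full $Q$-level memory, with $d=2\sqrt\pi$. Apply it to squeezed vacuum with the memory in the state (3), and finish with step 4. The calculation of Sec. S2 gives

$$\Delta_x^2=s+\ell,\qquad\Delta_p^2=\frac{2}{C_0\ell}+\epsilon_Q.$$

Choosing $\ell=\sqrt{2/C_0}$ recovers Eq. (5).

### Heralded preparation without memory

Start from an $x$-squeezed vacuum with $s\to0$. Then $\hat S_x=1$, and $\phi=2\sqrt\pi p$ is uniform modulo $2\pi$. Apply the gate (S9) $N$ times with $d=2\sqrt\pi$. Each time, prepare the atom in $|+\rangle$ and measure it in the basis $|\pm\rangle$.

The conditional displacements commute with $\hat S_x$, and the random shifts are independent of the outcomes. Hence $\Delta_x^2=N\ell$.

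The gates conserve $p$. Given $p$, the outcomes are independent, with probabilities $(1\pm v\cos\phi)/2$ and $v=e^{-2\pi/(C_0\ell)}$. Accept the run if all outcomes agree, and shift $p$ by $\sqrt\pi/2$ if they are all minus. Bayes' rule gives

$$P_{\rm succ}=2^{1-N}I_0,\qquad\langle\hat S_p\rangle=\frac{I_1}{I_0},\qquad I_k=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\cos^k\!\phi\,(1+v\cos\phi)^N.$$

For 10 dB we set $\ell=0.1/N$ and require $I_1/I_0\ge e^{-\pi/10}\approx0.7304$.

- For $N=4$, $I_0=1+3v^2+\tfrac38v^4$ and $I_1=2v+\tfrac32v^3$. At $C_0=575$ we have $v=0.6459$, so $I_1/I_0=0.7320$ and $P_{\rm succ}=0.29$.
- For $N=6$, $I_0=1+\tfrac{15}2v^2+\tfrac{45}8v^4+\tfrac5{16}v^6$ and $I_1=3v+\tfrac{15}2v^3+\tfrac{15}8v^5$. At $C_0=425$ we have $v=0.4119$, so $I_1/I_0=0.7316$ and $P_{\rm succ}=0.076$.
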